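\documentclass[a4paper,11pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{Sharp Heat Kernel Lower Bounds\\ for Bounded Magnetic Fields}
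\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the heat kernel of the planar magnetic Laplacian, for an arbitrary
field with $\abs{B}\le b$, to the Mehler kernel of the constant field $b$.
Leschke, Ruder and Warzel, specifying a problem of Erd\H{o}s, asked whether the
first kernel always dominates the second in modulus.

We show that this holds for all such fields exactly on the diagonal. There the
inequality is the counterpart of the upper bound of Loss and Thaller, and
equality at a single point and time forces the field to be constant. The
inequality also holds in mean square against every growing Gaussian weight. At
any two distinct points it fails, even for fields arbitrarily close to the
constant one.

The lower bounds need no symmetry, sign condition or regularity of the field.
They hold in every dimension and are sharp in all even dimensions.
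\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

By the diamagnetic inequality, switching on a magnetic field can only decrease
the modulus of the heat kernel~\cite{S}. Much less is known about the comparison
of two non-zero fields. Erd\H{o}s~\cite{E1} showed that a pointwise larger field
can even have a smaller ground state energy, so no general principle is
available; see also the survey~\cite{E2}. The situation is better when one of
the two fields is constant.

Let $K_A(t,x,y)$ be the heat kernel of $(-\ii\nabla-A)^2$ in $L^2(\R^2)$, and
let $B=\curl A$. Loss and Thaller~\cite[Theorem~1.3]{LT} proved that if
$B\ge b$ for a constant $b>0$, then
\begin{equation}\label{eq:LT}
  \abs{K_A(t,x,y)}\le \frac{b}{4\pi\sinh(bt)}\,\ee^{-\abs{x-y}^2/4t}.
\end{equation}
On the diagonal, the constant field gives equality. The complementary
situation, where the constant field is the stronger one, is part of an open
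problem posed by Erd\H{o}s in 1997~\cite[II.12]{E1}. Leschke, Ruder and
Warzel~\cite[Section~4]{LRW} formulated it as follows, in different units and
for continuously differentiable fields: prove or disprove that $\abs{B}\le b$
implies
\begin{equation}\label{eq:question}
  \abs{K_A(t,x,y)}\ge
  \frac{b}{4\pi\sinh(bt)}\exp\Bigl(-\frac b4\coth(bt)\abs{x-y}^2\Bigr)
\end{equation}
for all $t>0$ and $x,y\in\R^2$. The right-hand side is the modulus of the heat
kernel of the constant field $b$.

Three pieces of evidence are given in~\cite{LRW}. The inequality holds for
constant $B$. It holds if $B$ depends on one Cartesian coordinate only and $x-y$
is parallel to that coordinate axis. Finally, the bottom of the spectrum is at
most $b$, which is what~\eqref{eq:question} predicts on the exponential scale as
$t\to+\infty$. Later work on magnetic heat semigroups has determined their large
time decay for compactly supported fields~\cite{Ko,Kr,CK}. To our knowledge,
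\eqref{eq:question} has remained undecided, also for $x=y$.

We settle the problem by proving the following.
\begin{itemize}
  \item[(i)] \emph{Diagonal comparison.}
    For $x=y$, the inequality~\eqref{eq:question} holds for every measurable $B$
    with $\abs B\le b$. It is strict unless $B\equiv b$ or $B\equiv-b$
    (Theorem~\ref{thm:diagonal}).
  \item[(ii)] \emph{Mean-square comparison.}
    The inequality holds after both sides are squared and integrated in $y$
    against $\ee^{\gamma\abs{x-y}^2}$, for any $\gamma\ge0$. In particular, the
    kernel never decays faster than the Mehler kernel
    (Theorem~\ref{thm:meansquare}).
  \item[(iii)] \emph{Failure off the diagonal.}
    For every $t>0$ and every $x\ne y$, the inequality fails for some smooth
    positive field that is arbitrarily close to $b$. For other fields with
    $0\le B\le b$ the kernel has zeros (Theorem~\ref{thm:offdiagonal}).
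\end{itemize}

The obstacle to lower bounds is the interference between paths that enclose
different fluxes. The semigroup does not preserve positivity, and the zeros
in~(iii) show that the cancellation can be complete. We therefore work with
weighted $L^2$ norms. We divide the kernel by the Mehler kernel and rescale space
by a suitable increasing function of time. In the Poincar\'e gauge, the quotient
then solves an evolution equation with a symmetric generator. Our main
observation is that $\abs B\le b$ makes this generator \emph{decrease} with time,
in the sense of quadratic forms.

The argument belongs to the tradition of logarithmic convexity~\cite{AN} and of
Poon's parabolic frequency~\cite{P}; a version of the latter for homogeneous
magnetic potentials appears in~\cite{FP}. Self-similar variables and the
Poincar\'e gauge were combined in~\cite{Kr,CK}. The same gauge is used for the
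ground state energy in~\cite{LRW} and for Gaussian convexity estimates for
Schr\"odinger flows in~\cite{BFGRV}. To reach all weights in~(ii), we adapt two
devices of Escauriaza, Kenig, Ponce and Vega~\cite{EKPV1,EKPV2}: averaging over
linear exponential weights, and improving a Gaussian weight by iteration. The
perturbative part of~(iii) starts from a path integral formula in~\cite{LRW}.

Section~\ref{sec:setup} fixes the assumptions and recalls the standard facts we
use, and Section~\ref{sec:results} contains the precise statements. The three
theorems are proved in Sections~\ref{sec:diagonal}, \ref{sec:meansquare}
and~\ref{sec:offdiagonal}, respectively. Two lemmas are deferred to
Appendix~\ref{app:technical}, and a Gaussian covariance is computed in
Appendix~\ref{app:model}.

\section{The setup}\label{sec:setup}

We work in $\R^d$, $d\ge2$. The vector potential $A\colon\R^d\to\R^d$ is assumed
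to be continuous and to satisfy, in the sense of distributions,
\[
  \Div A\in L^\infty_{\mathrm{loc}}(\R^d),\qquad
  F_{jk}\coloneqq\partial_jA_k-\partial_kA_j\in L^\infty(\R^d).
\]
We write $\norm F_\infty$ for the essential supremum of the operator norm of the
matrix $F(x)$. If $d=2$, then $B=F_{12}$ and $\norm F_\infty=\norm B_\infty$.
Every $B\in L^\infty(\R^2)$ is covered: take
$A=(-\partial_2\phi,\partial_1\phi)$, where $\Delta\phi=B$, and note that
$\phi\in C^1$ by elliptic regularity. Norms and inner products without subscript
are those of $L^2(\R^d)$.

The operator $\Ham_A=(-\ii\nabla-A)^2$ is defined by the form
$\norm{(\nabla-\ii A)\psi}^2$ on its maximal domain. Under our assumptions,
$C_c^\infty(\R^d)$ is an operator core for $\Ham_A$~\cite{LS}. Moreover,
$\ee^{-t\Ham_A}$ has a jointly continuous Hermitian kernel $K_A$, which
satisfies the semigroup identity pointwise and is given by the
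Feynman--Kac--It\^o formula~\cite{BHL,S}
\begin{equation}\label{eq:FKI}
  K_A(t,x,y)=K_0(t,x,y)\,\E_x\bigl[\ee^{-\ii I_t}\bigm|\omega_t=y\bigr],
  \qquad
  I_t=\int_0^tA(\omega_s)\cdot\dd\omega_s+\int_0^t\Div A(\omega_s)\dd s.
\end{equation}
Here $K_0(t,x,y)=(4\pi t)^{-d/2}\ee^{-\abs{x-y}^2/4t}$, and $\omega$ is Brownian
motion with generator $\Delta$, started at $x$. For smooth $A$, the phase $I_t$
is the Stratonovich line integral of $A$. The formula contains the diamagnetic
inequality
\begin{equation}\label{eq:dia}
  \abs{K_A(t,x,y)}\le K_0(t,x,y).
\end{equation}

For $b>0$, our comparison function is
\[
  M_b(t,y)=\Bigl(\frac{b}{4\pi\sinh(bt)}\Bigr)^{d/2}
           \exp\Bigl(-\frac b4\coth(bt)\abs y^2\Bigr).
\]
Direct calculation gives
\begin{equation}\label{eq:Mehler}
  \partial_tM_b=\Delta M_b-\frac{b^2}4\abs y^2M_b,
  \qquad
  \int_{\R^d}M_b(t,y)^2\dd y=M_b(2t,0).
\end{equation}
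If $d$ is even and $F$ is a constant matrix with $F^2=-b^2\,\mathrm{Id}$, then
Mehler's formula states that $\abs{K_A(t,x,y)}=M_b(t,x-y)$. In the plane these
are the fields $B\equiv\pm b$.

\section{Main results}\label{sec:results}

The assumptions of Section~\ref{sec:setup} are in force in all statements, and
$b>0$ is a constant.

\subsection{The diagonal comparison}

\begin{theorem}\label{thm:diagonal}
  If $\norm F_\infty\le b$, then for all $t>0$ and $x\in\R^d$,
  \begin{equation}\label{eq:diagonal}
    K_A(t,x,x)\ge\Bigl(\frac{b}{4\pi\sinh(bt)}\Bigr)^{d/2}.
  \end{equation}
  If $d=2$, equality holds for some pair $(t,x)$ if and only if $B=b$ almost
  everywhere or $B=-b$ almost everywhere.
\end{theorem}

By Mehler's formula, the bound is attained in every even dimension. We make no
claim of optimality in odd dimensions.

In the plane, the theorem combines with~\eqref{eq:LT} to a sharp two-sided
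estimate: for a continuously differentiable field with $0<b_-\le B\le b_+$,
\[
  \frac{b_+}{4\pi\sinh(b_+t)}\le K_A(t,x,x)\le\frac{b_-}{4\pi\sinh(b_-t)}.
\]
By~\eqref{eq:FKI}, it also says that the flux $I_t$ of any field $\abs B\le b$
through a planar Brownian loop satisfies $\E[\cos I_t]\ge bt/\sinh(bt)$. Thus
L\'evy's stochastic area formula describes the extreme case.

\subsection{The mean-square comparison}

The diagonal value at time $2t$ is the squared $L^2$ norm of the kernel at time
$t$. Inserting a weight gives information away from the diagonal.

\begin{theorem}\label{thm:meansquare}
  If $\norm F_\infty\le b$, then for all $t>0$, $x\in\R^d$ and $\gamma\ge0$,
  \begin{equation}\label{eq:meansquare}
    \int_{\R^d}\ee^{\gamma\abs{x-y}^2}\abs{K_A(t,x,y)}^2\dd y
    \ge
    \int_{\R^d}\ee^{\gamma\abs{y}^2}M_b(t,y)^2\dd y,
  \end{equation}
  where the value $+\infty$ is allowed. Moreover,
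  \begin{equation}\label{eq:limsup}
    \limsup_{\abs y\to+\infty}\frac{\abs{K_A(t,x,y)}}{M_b(t,x-y)}\ge1.
  \end{equation}
\end{theorem}

\subsection{Failure off the diagonal}

The integration in~\eqref{eq:meansquare} cannot be dispensed with.

\begin{theorem}\label{thm:offdiagonal}
  Let $d=2$.
  \begin{enumerate}
    \item Given $t>0$, $x\ne y$ and $0<\delta<b$, there is a smooth field with
      $b-\delta\le B\le b$ such that $\abs{K_A(t,x,y)}<M_b(t,x-y)$.
    \item There is a smooth, radial and compactly supported field with
      $0\le B\le b$ such that $K_A(t,x,-x)=0$ for some $t>0$ and $x\ne0$.
  \end{enumerate}
\end{theorem}

Hence~\eqref{eq:question} holds at a given triple $(t,x,y)$ for all fields with
$\abs B\le b$ if and only if $x=y$. The second statement shows that no other
everywhere positive function can serve as its right-hand side. The field in the
first statement depends on one Cartesian coordinate only, like the fields
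in~\cite{LRW}, but it varies in the direction perpendicular to $x-y$.

\section{The diagonal comparison}\label{sec:diagonal}

\subsection{Introduction}

Our goal here is Theorem~\ref{thm:diagonal}. We treat a whole family of Gaussian
weights at once, since they are all needed in Section~\ref{sec:meansquare}. In
both sections we fix $t>0$, take $x=0$ by translation, and write
\[
  \beta=\norm F_\infty,\qquad \theta=\beta/b\in[0,1],\qquad M=M_b.
\]

We first pass to the Poincar\'e gauge. Choose a Borel representative of $F$ that
is antisymmetric and has norm at most $\beta$ at every point, and set
\begin{equation}\label{eq:Poincare}
  \chi(y)=\int_0^1A(ry)\cdot y\dd r,
  \qquad
  P_k(y)=\int_0^1 r\sum_{j=1}^d y_jF_{jk}(ry)\dd r.
\end{equation}
Then $A-\nabla\chi=P$. For smooth $A$ this is the Poincar\'e lemma. The general
case follows by mollification, because the mollified potentials converge locally
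uniformly and their fields converge boundedly almost everywhere. In particular,
$\chi$ is locally Lipschitz. Note that
\[
  y\cdot P(y)=0,\qquad \abs{P(y)}\le\beta\abs y/2.
\]
We put
\[
  D=\nabla-\ii P,\qquad \Ham=-D^2=\ee^{-\ii\chi}\Ham_A\ee^{\ii\chi},
  \qquad u(s,y)=\ee^{-\ii\chi(y)}K_A(s,y,0).
\]
For $\psi\in H^1_{\mathrm{loc}}$, the expression
$D^2\psi=\Div(D\psi)-\ii P\cdot D\psi$ is understood as a distribution. Since
$u(s)=\ee^{-(s-s_0)\Ham}u(s_0)$ for $s>s_0>0$, the map $s\mapsto u(s)$ is smooth
with values in the domain of $\Ham$, and $\partial_su=D^2u$. By~\eqref{eq:FKI}
and dominated convergence,
\begin{equation}\label{eq:L1}
  \norm{u(s)-K_0(s,\cdot,0)}_{L^1}
  \le\E_0\abs[\big]{\ee^{\ii I_s-\ii\chi(\omega_s)}-1}\to0
  \qquad\text{as }s\to0^+.
\end{equation}
As the semigroup is injective, it follows that $u(s)\ne0$ for all $s>0$.

\subsection{A decreasing family of quadratic forms}

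For $\sigma>0$, the substitution $y=\sqrt\sigma z$ turns $P$ into
$P^\sigma(z)=\sqrt\sigma P(\sqrt\sigma z)$. By~\eqref{eq:Poincare},
\[
  P^\sigma_k(z)=\int_0^{\sqrt\sigma}r\sum_{j=1}^dz_jF_{jk}(rz)\dd r,
\]
and therefore
\begin{equation}\label{eq:Lipschitz}
  \abs{P^\sigma(z)}\le\frac\beta2\sigma\abs z,
  \qquad
  \abs{P^\tau(z)-P^\sigma(z)}\le\frac\beta2\abs{\tau-\sigma}\abs z.
\end{equation}
Let $\Sigma=\{\psi\in H^1(\R^d):\abs z\psi\in L^2(\R^d)\}$, with its natural
norm. With
\[
  D_\sigma=\nabla-\ii P^\sigma,\qquad T_\sigma=D_\sigma+\frac z2,
\]
we define a Hermitian form on $\Sigma$ by
\[
  \q_\sigma(\psi_1,\psi_2)
  =\frac1\sigma\ip{T_\sigma\psi_1,T_\sigma\psi_2}
   -\frac{b^2\sigma}4\ip{z\psi_1,z\psi_2},
  \qquad \q_\sigma[\psi]=\q_\sigma(\psi,\psi).
\]
It corresponds to the differential expression
\[
  S_\sigma=\frac1\sigma\Bigl(-D_\sigma^2+\frac{\abs z^2}4-\frac d2\Bigr)
           -\frac{b^2\sigma}4\abs z^2.
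\]
Indeed, $C_c^\infty$ is dense in $\Sigma$, so
$\q_\sigma(\psi_1,\psi_2)=\ip{S_\sigma\psi_1,\psi_2}$ whenever
$\psi_1,\psi_2\in\Sigma$ and $S_\sigma\psi_1\in L^2$. We will not need
$\q_\sigma$ to be bounded below in $L^2$.

\begin{lemma}\label{lem:monotone}
  The map $\sigma\mapsto\q_\sigma$ is locally Lipschitz with values in the
  bounded forms on $\Sigma$. For $\psi\in\Sigma$, put
  \begin{equation}\label{eq:XY}
    X=\frac1\sigma\norm{T_\sigma\psi},\qquad Y=\frac b2\norm{z\psi}.
  \end{equation}
  Then
  \[
    \limsup_{\tau\to\sigma^+}\frac{\q_\tau[\psi]-\q_\sigma[\psi]}{\tau-\sigma}
    \le-(1-\theta)(X^2+Y^2)\le0.
  \]
\end{lemma}

\begin{proof}
  The first claim follows from~\eqref{eq:Lipschitz}. The same estimate gives
  $\norm{T_\tau\psi}\le\sigma X+\theta(\tau-\sigma)Y$ for $\tau\ge\sigma$, so
  that
  \[
    \q_\tau[\psi]\le\frac1\tau\bigl(\sigma X+\theta(\tau-\sigma)Y\bigr)^2
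    -\tau Y^2.
  \]
  The two sides agree at $\tau=\sigma$. There the right-hand side has derivative
  $-X^2+2\theta XY-Y^2$, and $2XY\le X^2+Y^2$.
\end{proof}

\subsection{The rescaled kernel}

Let $\kappa_*=-\coth(2bt)<-1$. For $\kappa\ge\kappa_*$ and $0<s\le t$ we use the
scale
\[
  \sigma_\kappa(s)=\frac2b\sinh(bs)\bigl(\cosh(bs)+\kappa\sinh(bs)\bigr).
\]
It satisfies $\sigma_\kappa(s)\sim2s$ as $s\to0^+$, and
\begin{equation}\label{eq:sigma}
  \sigma_\kappa'(s)=2\bigl(\cosh(2bs)+\kappa\sinh(2bs)\bigr)
  =2b\coth(bs)\,\sigma_\kappa(s)-2.
\end{equation}
The restriction $\kappa\ge\kappa_*$ ensures that $\sigma_\kappa'>0$ on $(0,t)$,
and hence that $\sigma_\kappa>0$ on $(0,t]$. The associated Gaussian rate is
\[
  \gamma_\kappa(s)=\frac{\sigma_\kappa'(s)}{4\sigma_\kappa(s)}
  =\frac b2\coth(bs)-\frac1{2\sigma_\kappa(s)}.
\]
It is continuous in $(\kappa,s)$ and strictly increasing in $\kappa$, and
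$4s\gamma_\kappa(s)\to1$ as $s\to0^+$. Furthermore,
\begin{equation}\label{eq:gamma}
  \gamma_{\kappa_*}(t)=0,\qquad
  \lim_{\kappa\to+\infty}\gamma_\kappa(t)=\frac b2\coth(bt),\qquad
  \gamma_{-1}(s)=\frac{b}{2(\ee^{2bs}-1)}<\frac1{4s}.
\end{equation}

We abbreviate $\sigma=\sigma_\kappa(s)$. With the normalized Gaussian
$\varphi(z)=(2\pi)^{-d/4}\ee^{-\abs z^2/4}$, set
\begin{equation}\label{eq:f}
  f(s,z)=\varphi(z)\,\frac{u(s,\sqrt\sigma z)}{M(s,\sqrt\sigma z)}.
\end{equation}
As a function of $y=\sqrt\sigma z$, the quotient $\varphi(z)/M(s,y)$ is a
multiple of $\ee^{\gamma_\kappa(s)\abs y^2/2}$. Since $\norm\varphi=1$, this
gives
\begin{equation}\label{eq:N}
  N_\kappa(s)\coloneqq\norm{f(s)}^2
  =\frac{\int_{\R^d}\ee^{\gamma_\kappa(s)\abs y^2}\abs{u(s,y)}^2\dd y}
        {\int_{\R^d}\ee^{\gamma_\kappa(s)\abs y^2}M(s,y)^2\dd y}.
\end{equation}
The following condition provides the decay needed to differentiate this
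quantity.

\begin{definition}\label{def:admissible}
  We call $\kappa\ge\kappa_*$ \emph{admissible} if for every $s_0\in(0,t)$ there
  is $\varepsilon>0$ such that
  \[
    \sup_{s_0\le s\le t}\int_{\R^d}
    \ee^{(\gamma_\kappa(s)+\varepsilon)\abs y^2}\abs{u(s,y)}^2\dd y<+\infty.
  \]
\end{definition}

By~\eqref{eq:dia} we have $\abs{u(s,y)}^2\le(4\pi s)^{-d}\ee^{-\abs y^2/2s}$.
In view of~\eqref{eq:gamma}, every $\kappa\in[\kappa_*,-1]$ is admissible.

\begin{lemma}\label{lem:equation}
  Let $\kappa$ be admissible. For every $\lambda\in\R^d$, the function
  $\psi=\ee^{\lambda\cdot z}f$ belongs to
  $C^1((0,t];L^2)\cap C((0,t];\Sigma)$, and both $D_\sigma^2\psi$ and
  $\abs z^2\psi$ belong to $C((0,t];L^2)$. Moreover,
  \begin{equation}\label{eq:evolution}
    \partial_sf=-S_\sigma f,\qquad
    f(s)\to\varphi\ \text{ in }L^2\text{ as }s\to0^+,
  \end{equation}
  and $\abs{f(s,z)}\le C\ee^{-\abs z^2/8}$ for small $s$.
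\end{lemma}

The proof is in Appendix~\ref{app:equation}. The equation
in~\eqref{eq:evolution} has no antisymmetric term because of~\eqref{eq:sigma}
and the identity $y\cdot P=0$.

\subsection{Growth of the weighted norm}

We state the energy inequality with an additional exponential weight. Only the
case $\lambda=0$ is used in the present section.

\begin{lemma}\label{lem:energy}
  Let $\kappa$ be admissible and $\lambda\in\R^d$. Put
  \[
    h(s,z)=\exp\Bigl(\lambda\cdot z+\abs\lambda^2\int_s^t
    \frac{\dd r}{\sigma_\kappa(r)}\Bigr)f(s,z),
    \qquad n(s)=\norm{h(s)}^2,\qquad \mathcal E(s)=\q_\sigma[h(s)].
  \]
  Then $n'=-2\mathcal E$, the function $\mathcal E$ is locally Lipschitz on
  $(0,t]$, and almost everywhere
  \begin{equation}\label{eq:energy}
    \mathcal E'\le-2\norm{S_\sigma h}^2-(1-\theta)\sigma'(X^2+Y^2)
    -\frac4\sigma\re\ip{S_\sigma h,\lambda\cdot D_\sigma h},
  \end{equation}
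  where $X$ and $Y$ are given by~\eqref{eq:XY} with $\psi=h(s)$.
\end{lemma}

\begin{proof}
  Since $\ee^{\lambda\cdot z}D_\sigma^2\ee^{-\lambda\cdot z}
  =D_\sigma^2-2\lambda\cdot D_\sigma+\abs\lambda^2$, Lemma~\ref{lem:equation}
  yields
  \begin{equation}\label{eq:h}
    \partial_sh=-S_\sigma h-\frac2\sigma\lambda\cdot D_\sigma h.
  \end{equation}
  As $\re\ip{\lambda\cdot D_\sigma h,h}=0$, we get $n'=-2\mathcal E$.

  Let $s<s_1\le t$, and write $\tau=\sigma_\kappa(s_1)>\sigma$, $h=h(s)$ and
  $h_1=h(s_1)$. Then
  \begin{align*}
    \mathcal E(s_1)-\mathcal E(s)
    &=\q_\tau(h_1,h_1-h)+\q_\sigma(h_1-h,h)+(\q_\tau-\q_\sigma)(h_1,h)\\
    &=\ip{S_\tau h_1,h_1-h}+\ip{h_1-h,S_\sigma h}
      +(\q_\tau-\q_\sigma)[h]+(\q_\tau-\q_\sigma)(h_1-h,h).
  \end{align*}
  By Lemmas~\ref{lem:monotone} and~\ref{lem:equation}, each term is
  $O(s_1-s)$, locally uniformly. The last one is $o(s_1-s)$, because $h_1\to h$
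  in $\Sigma$. Dividing by $s_1-s$ and letting $s_1\to s^+$, we obtain
  \[
    \mathcal E'\le2\re\ip{S_\sigma h,\partial_sh}-(1-\theta)\sigma'(X^2+Y^2)
  \]
  at every point of differentiability. It remains to insert~\eqref{eq:h}.
\end{proof}

\begin{proposition}\label{prop:growth}
  If $\kappa$ is admissible, then
  \begin{equation}\label{eq:growth}
    N_\kappa(t)\ge1+4\int_0^t(t-s)\norm{\partial_sf(s)}^2\dd s.
  \end{equation}
\end{proposition}

\begin{proof}
  Take $\lambda=0$ in Lemma~\ref{lem:energy}. Then
  \begin{equation}\label{eq:twoODE}
    N_\kappa'=-2\mathcal E,\qquad \mathcal E'\le-2\norm{\partial_sf}^2.
  \end{equation}
  We claim that $\lim_{s\to0^+}\mathcal E(s)\le0$. The limit exists in
  $(-\infty,+\infty]$, since $\mathcal E$ is non-increasing.

  Let $\mathcal K(s)=\sigma^{-1}\norm{T_\sigma f}^2$, so that
  $\mathcal E\le\mathcal K$. We have $T_\sigma\varphi=-\ii P^\sigma\varphi$, and
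  hence $\norm{T_\sigma\varphi}\le C\sigma$ by~\eqref{eq:Lipschitz}. Also,
  $\norm{zf}$ is bounded for small $s$ by Lemma~\ref{lem:equation}. For such $s$,
  \begin{align*}
    \frac{\dd}{\dd s}\norm{f-\varphi}^2
    &=-2\mathcal K+\frac2\sigma\re\ip{T_\sigma f,T_\sigma\varphi}
      +\frac{b^2\sigma}2\re\ip{zf,z(f-\varphi)}\\
    &\le-\mathcal K+\frac1\sigma\norm{T_\sigma\varphi}^2+C\sigma
     \le-\mathcal K+C's.
  \end{align*}
  Since $\norm{f-\varphi}\to0$ as $s\to0^+$, integration gives
  $\int_0^s\mathcal K(r)\dd r\le C's^2$. Thus
  $\liminf_{s\to0^+}\mathcal K(s)=0$, and the claim follows.

  Now~\eqref{eq:twoODE} implies
  $N_\kappa'(s)\ge4\int_0^s\norm{\partial_rf(r)}^2\dd r$. We integrate once more
  and use $N_\kappa(0^+)=\norm\varphi^2=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diagonal}}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
  \textbf{The inequality.}
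  The value $\kappa_*$ is admissible, and $\gamma_{\kappa_*}(t)=0$. The semigroup
  identity, \eqref{eq:Mehler}, \eqref{eq:N} and Proposition~\ref{prop:growth}
  give
  \begin{equation}\label{eq:conclusion}
    K_A(2t,0,0)=\norm{u(t)}^2=N_{\kappa_*}(t)\,M(2t,0)\ge M(2t,0).
  \end{equation}
  Since $t>0$ is arbitrary, this is~\eqref{eq:diagonal}.

  \medskip\noindent\textbf{The case of equality.}
  Let $d=2$. The fields $\pm b$ give equality by Mehler's formula. Conversely,
  suppose that equality holds in~\eqref{eq:conclusion}. By~\eqref{eq:growth},
  $f$ does not depend on $s$. Hence $f=\varphi$, that is, $u=M$ for $0<s\le t$.
  We compare $\partial_sM=D^2M$ with~\eqref{eq:Mehler}. As $P\cdot\nabla M=0$, we
  find that
  \[
    \Bigl(\abs P^2-\frac{b^2}4\abs y^2+\ii\Div P\Bigr)M=0
  \]
  in the sense of distributions. So $\abs P=b\abs y/2$ almost everywhere, and
  $\Div P=0$.

  In the plane,
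  \[
    P(y)=(-y_2,y_1)\int_0^1rB(ry)\dd r.
  \]
  Since $\abs B\le b$, the integral has modulus $b/2$ only if $B$ is almost
  everywhere equal to one of the constants $\pm b$ on the segment $[0,y]$. This
  holds for almost every $y$. Consequently $B=\tilde B(\vartheta)$ almost
  everywhere, where $\vartheta$ is the polar angle and $\tilde B$ takes the
  values $\pm b$. Then $P=\frac12\tilde B(\vartheta)(-y_2,y_1)$, and away from
  the origin $0=\Div P=\frac12\tilde B'(\vartheta)$. Thus $\tilde B$ is constant.
\end{proof}

\section{The mean-square comparison}\label{sec:meansquare}

\subsection{Introduction}

Proposition~\ref{prop:growth} already gives~\eqref{eq:meansquare} for
$\gamma=\gamma_\kappa(t)$, provided that $\kappa$ is admissible. Large values of
$\kappa$ need not be admissible, as the example $A=0$ shows. However, there is
nothing to prove when the left-hand side of~\eqref{eq:meansquare} is infinite.
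What we need is that Gaussian decay at the final time implies the corresponding
decay at earlier times.

\subsection{Propagation of decay and proof of Theorem~\ref{thm:meansquare}}

\begin{proposition}\label{prop:propagation}
  Suppose that $\theta<1$, that $\kappa_1>-1$, and that
  $N_{\kappa_1}(t)<+\infty$. Then every $\kappa\in[\kappa_*,\kappa_1)$ is
  admissible.
\end{proposition}

Let us first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:meansquare}]
  It suffices to prove~\eqref{eq:meansquare} for $\beta<b$. The case $\beta=b$
  then follows by letting $b$ decrease to $\beta$ and applying Fatou's lemma to
  the right-hand side. We may also assume that $\gamma<\frac b2\coth(bt)$, since
  both sides increase with $\gamma$ and the right-hand side tends to $+\infty$
  at this threshold.

  By~\eqref{eq:gamma}, we have $\gamma=\gamma_{\kappa_1}(t)$ for some
  $\kappa_1\ge\kappa_*$, and we must show that $N_{\kappa_1}(t)\ge1$. If
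  $\kappa_1\le-1$, this follows from Proposition~\ref{prop:growth}. If
  $\kappa_1>-1$ and $N_{\kappa_1}(t)$ is finite, then
  Propositions~\ref{prop:growth} and~\ref{prop:propagation} give
  $N_\kappa(t)\ge1$ for $\kappa_*\le\kappa<\kappa_1$. We let
  $\kappa\to\kappa_1^-$ and use monotone convergence in both integrals
  of~\eqref{eq:N}.

  If~\eqref{eq:limsup} were false, we would have $\abs{u(t,y)}\le\rho M(t,y)$
  outside a ball, for some $\rho<1$. As $\gamma$ increases to
  $\frac b2\coth(bt)$, the contribution of that ball to~\eqref{eq:meansquare}
  stays bounded, while the right-hand side diverges. The quotient of the two
  sides would then have upper limit at most $\rho^2$, a contradiction.
\end{proof}

The proof of the proposition uses a commutator bound, which we verify in
Appendix~\ref{app:commutator}.

\begin{lemma}\label{lem:commutator}
  If $\psi\in\Sigma$, $D_\sigma^2\psi\in L^2$ and $\lambda\in\R^d$, then
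  \[
    \abs[\big]{\re\ip{D_\sigma^2\psi,\lambda\cdot D_\sigma\psi}}
    \le\sigma\beta\abs\lambda\norm{D_\sigma\psi}\norm\psi.
  \]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:propagation}]
  Fix $\kappa_0\in(-1,\kappa_1)$. We show that $\kappa_0$ is admissible by
  advancing from $-1$ in steps of a fixed length. Choose $s_0\in(0,t)$ so small
  that
  \begin{equation}\label{eq:smalltimes}
    \gamma_{\kappa_1}(s)\le\frac1{3s}\qquad\text{for }0<s\le s_0.
  \end{equation}
  All constants below are independent of $\kappa\in[-1,\kappa_0]$,
  $s\in[s_0,t]$ and $\lambda\in\R^d$. In this range $\sigma$ is bounded above and
  away from zero, and $\sigma'\ge2\ee^{-2bt}$. Let $\kappa\in[-1,\kappa_0]$ be
  admissible, and use the notation of Lemma~\ref{lem:energy}.

  \medskip\noindent\textbf{Step 1 (Convexity with an exponential weight).}
  Integration by parts gives
  \[
    \re\ip{\abs z^2h,\lambda\cdot D_\sigma h}
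    =-\int_{\R^d}(\lambda\cdot z)\abs h^2\dd z.
  \]
  Together with Lemma~\ref{lem:commutator} and the bound
  $\norm{D_\sigma h}\le\sigma X+Y/b$, this shows that the last term
  in~\eqref{eq:energy} is at most $C\abs\lambda(X+Y)\norm h$. Since
  $(1-\theta)\sigma'$ is bounded away from zero, Young's inequality yields
  \[
    \mathcal E'\le-2\norm{S_\sigma h}^2+C\abs\lambda^2n.
  \]
  Recall that $n>0$ and $n'=-2\mathcal E$. Also,
  $\mathcal E^2\le\norm{S_\sigma h}^2n$ by the Cauchy--Schwarz inequality. The
  function $(\log n)'$ is Lipschitz on $[s_0,t]$, and almost everywhere
  \[
    (\log n)''=-\frac{2\mathcal E'}n-\frac{4\mathcal E^2}{n^2}
    \ge-2C\abs\lambda^2.
  \]
  Thus $\log n(s)+C\abs\lambda^2s^2$ is convex, and
  \begin{equation}\label{eq:endpoints}
    n(s)\le\ee^{Ct^2\abs\lambda^2}\max\{n(s_0),n(t)\}.
  \end{equation}

  \medskip\noindent\textbf{Step 2 (The end-points).}
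  The quantity $N_{\kappa_1}(s)$ is finite at $s=t$ by assumption, and at $s=s_0$
  by~\eqref{eq:dia} and~\eqref{eq:smalltimes}. At these two times,
  $\gamma_{\kappa_1}-\gamma_\kappa\ge\gamma_{\kappa_1}-\gamma_{\kappa_0}>0$.
  Hence there are $c,C>0$ with
  \[
    \int_{\R^d}\ee^{c\abs z^2}\abs{f(s,z)}^2\dd z\le C
    \qquad\text{for }s\in\{s_0,t\}.
  \]
  Since $2\lambda\cdot z\le c\abs z^2+\abs\lambda^2/c$, we conclude
  from~\eqref{eq:endpoints} that, for some $C_1>0$,
  \begin{equation}\label{eq:linearweight}
    \int_{\R^d}\ee^{2\lambda\cdot z}\abs{f(s,z)}^2\dd z\le n(s)
    \le C\ee^{C_1\abs\lambda^2}
    \qquad\text{for }s_0\le s\le t.
  \end{equation}

  \medskip\noindent\textbf{Step 3 (Averaging and iteration).}
  Multiply~\eqref{eq:linearweight} by $\ee^{-2C_1\abs\lambda^2}$ and integrate
  over $\lambda\in\R^d$. The result is
  \[
    \int_{\R^d}\ee^{\abs z^2/(2C_1)}\abs{f(s,z)}^2\dd z\le C.
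  \]
  In the variable $y$, this gives an $\varepsilon>0$, independent of $\kappa$,
  such that
  \[
    \sup_{s_0\le s\le t}\int_{\R^d}
    \ee^{(\gamma_\kappa(s)+2\varepsilon)\abs y^2}\abs{u(s,y)}^2\dd y<+\infty.
  \]
  By uniform continuity there is $\ell>0$, independent of $\kappa$, such that
  $\tilde\kappa=\min\{\kappa+\ell,\kappa_0\}$ satisfies
  $\gamma_{\tilde\kappa}\le\gamma_\kappa+\varepsilon$ on $[s_0,t]$. So the bound
  of Definition~\ref{def:admissible} holds for $\tilde\kappa$ on $[s_0,t]$. On
  compact subsets of $(0,s_0]$ it follows from~\eqref{eq:dia}
  and~\eqref{eq:smalltimes}. Therefore $\tilde\kappa$ is admissible. Starting
  from $\kappa=-1$, we reach $\kappa_0$ after finitely many steps.
\end{proof}

\section{Failure off the diagonal}\label{sec:offdiagonal}

\subsection{Introduction}

We now take $d=2$ and turn to Theorem~\ref{thm:offdiagonal}. For its first part,
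we show that a slight weakening of the constant field in a suitable strip
decreases the modulus of the kernel. For the second part, we use the
Aharonov--Bohm phase of a single flux quantum.

\subsection{The first variation at the constant field}

After a rigid motion, we may assume that $x=(L,0)$ with $L>0$ and that $y=0$.
Consider $A(z)=(-a(z_2),0)$, where $a$ is smooth with bounded derivative. The
field is $B(z)=a'(z_2)$. In this subsection $\omega$ denotes the second component
of the bridge in~\eqref{eq:FKI}, which runs from $0$ to $0$, and a bar denotes
the average over $s\in[0,t]$.

Conditionally on $\omega$, the phase $I_t$ is Gaussian with mean
$L\,\overline{a(\omega)}$ and variance
$2\int_0^t(a(\omega_s)-\overline{a(\omega)})^2\dd s$. We thus recover the formula
of~\cite[Section~3.3]{LRW},
\begin{equation}\label{eq:LRW}
  K_A(t,x,0)=K_0(t,x,0)\,
  \E\exp\Bigl(-\ii L\,\overline{a(\omega)}
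  -\int_0^t\bigl(a(\omega_s)-\overline{a(\omega)}\bigr)^2\dd s\Bigr).
\end{equation}

Let $\E^{(b)}$ be the expectation for the probability measure whose density with
respect to the law of $\omega$ is proportional to
$\exp(-b^2\int_0^t(\omega_s-\bar\omega)^2\dd s)$. This measure is centered and
Gaussian. We show in Appendix~\ref{app:model} that
\begin{equation}\label{eq:covariance}
  \E^{(b)}[\omega_s\bar\omega]=\Gamma(s),\qquad
  \E^{(b)}[\omega_s^2]=2\Gamma(s),\qquad
  \Gamma(s)=\frac{\sinh(bs)\sinh(b(t-s))}{b\sinh(bt)}.
\end{equation}
For a continuous real function $\alpha$ of at most exponential growth, define
\[
  \Lambda(\alpha)=-\frac1{\E^{(b)}[\ee^{-\ii Lb\bar\omega}]}\,
  \E^{(b)}\Bigl[\ee^{-\ii Lb\bar\omega}\int_0^t\alpha(\omega_s)
  \Bigl(\frac{\ii L}t+2b(\omega_s-\bar\omega)\Bigr)\dd s\Bigr].
\]
Suppose that $\alpha$ is smooth and that $\alpha'$ has compact support, and take
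$a(r)=br+\varepsilon\alpha(r)$. The exponential in~\eqref{eq:LRW} has modulus at
most one, and its $\varepsilon$-derivative is bounded by
$C(1+\sup_s\abs{\omega_s})$ for $\abs\varepsilon\le1$. We may therefore
differentiate under the expectation, which gives
\begin{equation}\label{eq:variation}
  \frac{\dd}{\dd\varepsilon}\Big|_{\varepsilon=0}\log\abs{K_A(t,x,0)}
  =\re\Lambda(\alpha).
\end{equation}

\begin{proposition}\label{prop:variation}
  There is a smooth $\alpha$ with $0\le\alpha'\in C_c^\infty(\R)$ and
  $\re\Lambda(\alpha)>0$.
\end{proposition}

\begin{proof}
  We first consider $\alpha_k(r)=\ee^{kr}/k$ with $k>0$. For
  $Z=k\omega_s-\ii Lb\bar\omega$, the covariances~\eqref{eq:covariance} give
  \begin{align*}
    \E^{(b)}[\ee^Z]
    &=\ee^{k^2\Gamma(s)-\ii kLb\Gamma(s)}\,\E^{(b)}[\ee^{-\ii Lb\bar\omega}],\\
    \E^{(b)}[(\omega_s-\bar\omega)\ee^Z]
    &=\bigl(k\Gamma(s)-\ii Lb(\Gamma(s)-\bar\Gamma)\bigr)\,\E^{(b)}[\ee^Z].
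  \end{align*}
  Hence
  \begin{equation}\label{eq:Lambda}
    \re\Lambda(\alpha_k)=-\int_0^t\ee^{k^2\Gamma}
    \Bigl[2b\Gamma\cos(kLb\Gamma)
    +\frac Lk\Bigl(\frac1t-2b^2(\Gamma-\bar\Gamma)\Bigr)\sin(kLb\Gamma)\Bigr]
    \dd s.
  \end{equation}

  The function $\Gamma$ attains its maximum $\Gamma_*>0$ at $t/2$. We let
  $k\to+\infty$ through the values for which $kLb\Gamma_*$ is an odd multiple of
  $\pi$. On the set $J_k=\{s:\Gamma_*-\Gamma(s)\le k^{-3/2}\}$, the square
  bracket in~\eqref{eq:Lambda} then tends uniformly to $-2b\Gamma_*$. It is
  uniformly bounded on $[0,t]$. Since $\Gamma(s)\ge\Gamma_*-C(s-t/2)^2$, we also
  have
  \[
    \int_0^t\ee^{k^2(\Gamma-\Gamma_*)}\dd s\ge\frac ck,
    \qquad
    \int_{[0,t]\setminus J_k}\ee^{k^2(\Gamma-\Gamma_*)}\dd s\le t\ee^{-\sqrt k}.
  \]
  It follows that
  $\re\Lambda(\alpha_k)/\int_0^t\ee^{k^2\Gamma}\dd s\to2b\Gamma_*>0$. We fix $k$
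  with $\re\Lambda(\alpha_k)>0$.

  Let $\zeta\in C_c^\infty(\R)$ satisfy $0\le\zeta\le1$ and $\zeta(0)=1$, and put
  \[
    \alpha_{k,j}(r)=\int_{-\infty}^r\zeta(r'/j)\,\ee^{kr'}\dd r'.
  \]
  Then $0\le\alpha_{k,j}\le\alpha_k$, and $\alpha_{k,j}\to\alpha_k$ pointwise as
  $j\to+\infty$. By dominated convergence,
  $\Lambda(\alpha_{k,j})\to\Lambda(\alpha_k)$. We take $\alpha=\alpha_{k,j}$ with
  $j$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:offdiagonal}}

\begin{proof}[Proof of Theorem~\ref{thm:offdiagonal}]
  \textbf{Proof of (1).}
  With $\alpha$ from Proposition~\ref{prop:variation}, take
  $B(z)=b+\varepsilon\alpha'(z_2)$. For $\varepsilon=0$ we have
  $\abs{K_A(t,x,0)}=M_b(t,x)$. If $\varepsilon<0$ is close enough to zero, then
  $b-\delta\le B\le b$, and~\eqref{eq:variation} shows that
  $\abs{K_A(t,x,0)}<M_b(t,x)$.

  \medskip\noindent\textbf{Proof of (2).}
  Let $B$ be smooth and radial, supported in a closed disk $\mathcal D$ of radius
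  $R$ about the origin, with $0\le B\le b$ and $\int_{\R^2}B=2\pi$. We use the
  Poincar\'e gauge. Then $A$ is smooth, and outside $\mathcal D$ it is the
  gradient of the multivalued polar angle.

  Write $x_r=(r,0)$. Reflection in the first coordinate axis preserves the law of
  the bridge from $x_r$ to $-x_r$, and it changes the sign of $I_t$.
  By~\eqref{eq:FKI}, $K_A(t,x_r,-x_r)$ is therefore real. If the bridge avoids
  $\mathcal D$, then $I_t$ is the total change of the angle along the path. This
  is an odd multiple of $\pi$, so $\ee^{-\ii I_t}=-1$.

  Now take $t=r^2$. By scaling, the probability of hitting $\mathcal D$ equals
  the probability that the bridge of duration one from $(1,0)$ to $(-1,0)$ comes
  within distance $R/r$ of the origin. Points are polar, so this probability
  tends to zero as $r\to+\infty$. Fix $r$ such that it is less than $1/2$. Then
  $K_A(t,x_r,-x_r)<0$, whereas $K_A(t,0,0)>0$ by Theorem~\ref{thm:diagonal}. By
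  continuity, $K_A(t,x_\rho,-x_\rho)=0$ for some $\rho\in(0,r)$.
\end{proof}

\begin{remark}[Fields above a constant]
  Erd\H{o}s~\cite[II.16]{E1} showed by an example that the free Gaussian
  in~\eqref{eq:LT} cannot be replaced by that of the Mehler kernel. Taking
  $\varepsilon>0$ in the proof of~(1) gives such an example at any prescribed
  $t>0$ and $x\ne y$.
\end{remark}

\appendix

\section{Two technical lemmas}\label{app:technical}

\subsection{Proof of Lemma~\ref{lem:equation}}\label{app:equation}

\noindent\textbf{Step 1 (Local smoothing).}
Let $0<\delta<s_1$, and let $U_r$ be the ball of radius $r$ about a point $y_0$.
Choose a smooth cut-off $0\le\eta(s,y)\le1$ that vanishes for $s\le s_1-\delta$
and for $y\notin U_2$, and equals one on $\{s_1\}\times U_1$. Both $u$ and
$\dot u=\partial_su$ solve $\partial_sv=D^2v$. Integration by parts and Young's
inequality give
\begin{align*}
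  \tfrac{\dd}{\dd s}\norm{\eta u}^2
  &\le-\norm{\eta Du}^2+C\norm u_{L^2(U_2)}^2,\\
  \tfrac{\dd}{\dd s}\norm{\eta^2Du}^2
  &\le-\norm{\eta^2\dot u}^2+C\norm{\eta Du}^2,\\
  \tfrac{\dd}{\dd s}\norm{\eta^3\dot u}^2
  &\le C\norm{\eta^2\dot u}^2,
\end{align*}
where $C$ depends only on $\delta$ and $d$. Integrating these inequalities in
turn, we obtain
\begin{equation}\label{eq:smoothing}
  \int_{U_1}\bigl(\abs{Du(s_1)}^2+\abs{D^2u(s_1)}^2\bigr)\dd y
  \le C\int_{s_1-\delta}^{s_1}\int_{U_2}\abs{u(s)}^2\dd y\dd s.
\end{equation}

\medskip\noindent\textbf{Step 2 (Weighted regularity).}
Write $\gamma=\gamma_\kappa$. Given $s_0\in(0,t)$, take $\varepsilon$ from
Definition~\ref{def:admissible} for the interval $[s_0/2,t]$. Choose
$\delta<s_0/2$ so that $\gamma$ varies by at most $\varepsilon/4$ on its
subintervals of length $\delta$. We multiply~\eqref{eq:smoothing} by
$\ee^{(\gamma(s_1)+\varepsilon/2)\abs{y_0}^2}$ and integrate over $y_0$. Using
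also $\abs P\le\beta\abs y/2$, we find that
\[
  \sup_{s_0\le s\le t}\int_{\R^d}\ee^{(\gamma(s)+\varepsilon/4)\abs y^2}
  \bigl(\abs u^2+\abs{\nabla u}^2+\abs{Du}^2+\abs{D^2u}^2\bigr)\dd y<+\infty.
\]
The functions $u$, $\nabla u$, $Du$ and $D^2u=\partial_su$ are continuous in $s$
with values in $L^2_{\mathrm{loc}}$. The last bound controls their tails
uniformly. After multiplication by $\ee^{(\gamma(s)+\varepsilon/8)\abs y^2/2}$,
they are therefore continuous on $[s_0,t]$ with values in $L^2$.

Let $\psi=\ee^{\lambda\cdot z}f$. By the chain and product rules, each of $\psi$,
$\abs z^2\psi$, $\nabla\psi$, $D_\sigma^2\psi$ and $\partial_s\psi$ is a linear
combination of components of $u$, $\nabla u$, $Du$ and $D^2u$, evaluated at
$y=\sqrt\sigma z$. The coefficients are smooth and bounded by
$C\ee^{C\abs y+\gamma(s)\abs y^2/2}$. Since dilations act strongly continuously
on $L^2$, the stated regularity follows.

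\medskip\noindent\textbf{Step 3 (The equation).}
By~\eqref{eq:Mehler} and $y\cdot P=0$, the quotient $g=u/M$ satisfies
\[
  \partial_sg=D^2g-b\coth(bs)\,y\cdot\nabla g+\frac{b^2}4\abs y^2g.
\]
By~\eqref{eq:sigma} we have $\sigma'/(2\sigma)-b\coth(bs)=-1/\sigma$. Hence
$\tilde g(s,z)=g(s,\sqrt\sigma z)$ satisfies
\[
  \partial_s\tilde g=\frac1\sigma\bigl(D_\sigma^2-z\cdot D_\sigma\bigr)\tilde g
  +\frac{b^2\sigma}4\abs z^2\tilde g.
\]
Finally, $f=\varphi\tilde g$ and
\[
  \varphi\bigl(D_\sigma^2-z\cdot D_\sigma\bigr)\varphi^{-1}
  =D_\sigma^2-\frac{\abs z^2}4+\frac d2.
\]
This proves $\partial_sf=-S_\sigma f$.

\medskip\noindent\textbf{Step 4 (The initial value).}
Put $v_s(z)=u(s,\sqrt\sigma z)/K_0(s,\sqrt\sigma z,0)$. Then
\[
  f(s,z)=\varphi(z)\,v_s(z)\Bigl(\frac{\sinh(bs)}{bs}\Bigr)^{d/2}
  \exp\Bigl(\frac\sigma{4s}\bigl(bs\coth(bs)-1\bigr)\abs z^2\Bigr).
\]
We have $\abs{v_s}\le1$ by~\eqref{eq:dia}. Since $\sigma\sim2s$, the coefficient
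of $\abs z^2$ in the exponent tends to zero as $s\to0^+$, and so
$\abs f\le C\ee^{-\abs z^2/8}$ for small $s$. Moreover, \eqref{eq:L1} shows that
$v_s\to1$ in $L^1_{\mathrm{loc}}$. Dominated convergence now gives
$f(s)\to\varphi$ in $L^2$.\qed

\subsection{Proof of Lemma~\ref{lem:commutator}}\label{app:commutator}

Undoing the dilation and the gauge transformation maps $\psi$ into the domain of
$\Ham_A$. With $\nabla_A=\nabla-\ii A$, the claim becomes
\begin{equation}\label{eq:commutator}
  \abs[\big]{\re\ip{\Ham_A\psi,\lambda\cdot\nabla_A\psi}}
  \le\beta\abs\lambda\norm{\nabla_A\psi}\norm\psi.
\end{equation}
Both sides are continuous in the graph norm, so we may assume that
$\psi\in C_c^\infty(\R^d)$. Suppose first that $A$ is smooth. The components of
$\nabla_A$ are antisymmetric and satisfy
$[\nabla_{A,k},\nabla_{A,j}]=-\ii F_{kj}$. Therefore
\[
  \re\ip{\Ham_A\psi,\nabla_{A,j}\psi}
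  =\sum_k\re\ip{\nabla_{A,k}\psi,\nabla_{A,k}\nabla_{A,j}\psi}
  =\sum_k\re\ip{\nabla_{A,k}\psi,-\ii F_{kj}\psi}.
\]
Multiplying by $\lambda_j$ and summing over $j$ gives~\eqref{eq:commutator}. For
general $A$ we mollify, which does not increase $\norm F_\infty$. The mollified
potentials converge locally uniformly and their divergences converge in
$L^2_{\mathrm{loc}}$, so~\eqref{eq:commutator} passes to the limit.\qed

\section{The Gaussian model}\label{app:model}

We prove~\eqref{eq:covariance}. The covariance operator of the bridge $\omega$ in
$L^2(0,t)$ is the inverse of $-\frac12\partial_s^2$ with Dirichlet conditions.
The density defining $\E^{(b)}$ adds to this inverse covariance the operator
$v\mapsto2b^2(v-\bar v)$. Thus $G(s,r)=\E^{(b)}[\omega_s\omega_r]$ vanishes at
$s=0$ and $s=t$, and it solves
\[
  \Bigl(-\frac12\partial_s^2+2b^2\Bigr)G(s,r)=\delta(s-r)+2b^2\Gamma(r),
  \qquad
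  \Gamma(r)\coloneqq\frac1t\int_0^tG(s,r)\dd s=\E^{(b)}[\omega_r\bar\omega].
\]
Let $G_0$ be the Dirichlet Green function of $-\frac12\partial_s^2+2b^2$. Then
\[
  G_0(s,s)=\frac{\sinh(2bs)\sinh(2b(t-s))}{b\sinh(2bt)}
\]
and
\[
  p(s)\coloneqq2b^2\int_0^tG_0(s,r)\dd r
  =1-\frac{\cosh(b(2s-t))}{\cosh(bt)}
  =\frac{2\sinh(bs)\sinh(b(t-s))}{\cosh(bt)}.
\]
We have $G(s,r)=G_0(s,r)+p(s)\Gamma(r)$. Averaging over $s$ gives
\[
  \Gamma(r)=\frac{p(r)}{2b^2t}+\Bigl(1-\frac{\tanh(bt)}{bt}\Bigr)\Gamma(r).
\]
Hence $\Gamma=p\coth(bt)/(2b)$, which is the expression
in~\eqref{eq:covariance}. On the diagonal,
\[
  G(s,s)=\Gamma(s)\,
  \frac{2\cosh(bs)\cosh(b(t-s))+2\sinh(bs)\sinh(b(t-s))}{\cosh(bt)}
  =2\Gamma(s).
\]

\end{document}
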